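# A short proof of the Costin–Costin theorem on singularities in antistokes directions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider analytic systems $y'=f(1/x,y)$ with an irregular singular point of rank one at infinity, and solutions that decay in a sector. O. Costin and R. D. Costin [5] described what happens at the edge of such a sector. Up to the edge, and slightly past it, the solution has a two-scale expansion
$$y(x)\sim\sum_{m\ge0}x^{-m}F_m(\xi(x)),\qquad \xi(x)=Ce^{-x}x^{\alpha},$$
with Gevrey bounds. The expansion persists on the Riemann surface of $F_0$, and isolated singularities of $F_0$ give rise to nearly periodic arrays of singularities of $y$. These are Theorems 1 and 2 of [5], and we give a new proof of both. The application to weakly nonlinear systems (Theorem 3 of [5]) is not discussed.

The original proof has three heavy ingredients. The first is the Borel summation theory of [3], with sharpened estimates. The second is an induction on the differential equations for the $F_m$, which needs fine bounds for compositions of truncated Gevrey series. The third is a remainder estimate that treats low and high orders of truncation separately.

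None of these is used here. We write the equation for the two-scale solution as a contraction that samples its argument only within a fixed distance of $x$, or radially outward from $x$. Its $N$-th iterate is therefore holomorphic in $1/x$ on a disc of radius proportional to $1/N$, and Cauchy's inequality gives all the Gevrey bounds at once. The same lemma, applied to the flow of the system, carries the expansion to the Riemann surface. Apart from elementary function theory and Gronwall's inequality, the only tool is Levinson's theorem on linear systems.

An example in §5 shows that the conventions on the Riemann surface are needed. The Appendix matches our constants with those of [5] and checks single-valuedness.

## 2. Setting

As in [5], the system is taken in the normalized form
$$y'=f(1/x,y),\qquad f(z,y)=-\Lambda y+zAy+g(z,y),\qquad y\in\mathbb C^n. \tag{1}$$
Here $\Lambda=\operatorname{diag}(\lambda_j)$, $A=\operatorname{diag}(\alpha_j)$, the function $g$ is holomorphic on an open set $\mathcal V\ni(0,0)$, and
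$$g(z,0)=O(z^2),\qquad \partial_yg(z,0)=O(z^2). \tag{2}$$
We write $\alpha=\alpha_1$. The only assumption on the eigenvalues is
$$\lambda_1=1,\qquad \lambda_j\notin[0,\infty)\quad(j\ge2). \tag{3}$$
It follows from the genericity conditions of [5] after a rescaling of $x$. An *antistokes line* is a ray on which some $\lambda_jx$ is purely imaginary.

### 2.1. Formal solutions and earlier work

In the generic case (1) has formal solutions, called transseries,
$$\sum_{\mathbf k\ge0}\ \prod_{j}\big(C_je^{-\lambda_jx}x^{\alpha_j}\big)^{k_j}\ \tilde s_{\mathbf k}(x),\qquad \tilde s_{\mathbf k}=\sum_{m\ge0}\tilde y_{\mathbf k;m}x^{-m}, \tag{4}$$
normalized by $\tilde s_{0}=O(x^{-2})$ and $\tilde y_{e_j;0}=e_j$. Convergent sectorial versions of (4) go back to Malmquist and Iwano [8]. Costin [3] obtained them by Borel summation. In [4] he related the constant $C_1$ to the poles of solutions of the first Painlevé equation, and [5] extended this to general systems.

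The Gevrey character of such expansions is usually established in one of two ways. One compares solutions on overlapping sectors, as Martinet and Ramis [10] and Ramis and Sibuya [12] did. Or one works in the Borel plane, as in Braaksma and Stolovitch [2], Bonckaert and De Maesschalck [1], and De Maesschalck and Kristiansen [6]. Those results are the closest to Proposition 4 below. Our weighted space of series in $\xi$ is modelled on the spaces of [1, 6].

Tougeron [13] characterized Gevrey sums as geometrically convergent series of functions, each holomorphic on the union of a sector and a shrinking disc (see also [2, §3]). Lemma 3 is a version of the easy half of his theorem, and is proved here in full. Choosing the direction of integration by the sign of an exponent is the Lyapunov–Perron method. Giving up a fixed amount of domain at each step to gain a fixed factor is familiar from Neishtadt's averaging [11]. The step I have not seen elsewhere is the finite-range equation (14), whose Picard iterates automatically form a sequence of Tougeron's kind.

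### 2.2. Notation and quoted results

We use the maximum norm on $\mathbb C^n$ and principal branches of powers of $x$. The letters $K,B,c$ denote positive constants that may change from line to line. A function *tends to zero in an open sector* if, in each closed subsector, it is holomorphic for large $x$ and tends to zero uniformly.

**Gronwall's inequality.** Fix $b>0$ such that the polydisc $|z|,|y|\le b$ lies in $\mathcal V$. Let $L>0$ be a Lipschitz constant of $f$ in $y$ on this polydisc. Let $\hat y$ be a solution with $|\hat y|\le b/2$ along a curve of length $l$ in $|x|\ge1/b$. Suppose another solution $y$ has $|y-\hat y|\le\eta$ at the initial point, where $\eta e^{Ll}<b/2$. Then $y$ continues along the curve, and there
$$|y-\hat y|\le\eta e^{Ll}. \tag{5}$$

**Levinson's theorem** ([9]; [7, Theorem 1.3.1]). Let $\beta_1,\dots,\beta_n$ be continuous on $[t_0,\infty)$, and suppose that no $\operatorname{Re}(\beta_i-\beta_j)$ changes sign for large $t$. If the matrix $P(t)$ is continuous and integrable, then $w'=(\operatorname{diag}(\beta_j)+P)w$ has a fundamental matrix
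$$(I+o(1))\operatorname{diag}\Big(\exp\int_{t_0}^t\beta_j\Big).$$

**Inverting the second scale.** Let $C\ne0$. For large integers $\nu$, the equation $Ce^{-x}x^\alpha=\xi$ has a solution
$$x_\nu(\xi)=2\pi i\nu+\alpha\log(2\pi i\nu)+\log C-\log\xi+o(1), \tag{6}$$
holomorphic in $\log\xi$, with error uniform for bounded $\log\xi$. Indeed, $x\mapsto2\pi i\nu+\alpha\log x+\log C-\log\xi$ is a contraction of the disc $|x-2\pi i\nu|\le\nu$.

### 2.3. Heuristic discussion

This paragraph is not used in the proofs. Along a line on which the linear part is hyperbolic, the value of a bounded solution at $x$ is determined, up to an error $2^{-N}$, by the equation within distance $O(N)$ of $x$. That part of the equation is holomorphic in $1/x$ as long as $|x|$ exceeds a multiple of $N$. So the solution is within $2^{-N}$ of a function holomorphic for $|1/x|<r/N$. The $m$-th coefficient of its expansion should then be at most of order $\sum_N2^{-N}(N/r)^m$, which grows like $m!$ times a geometric factor.

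## 3. Main results

Let $y$ be a solution of (1) that tends to zero along a ray $d$ of the open right half-plane, where $d$ is not an antistokes line. Let
$$\Sigma=\{\theta_-<\arg x<\theta_+\}$$
be the largest sector in that half-plane which contains $d$ and in which $y$ tends to zero. Lemma 6 shows that $\Sigma$ exists and is bounded by antistokes lines.

As in [5], we study the case $\theta_+=\pi/2$. This holds, for instance, if no antistokes line separates $d$ from $i\mathbb R_+$. When the $\lambda_j$ have distinct arguments, any other edge is reduced to this one by rescaling, renumbering and complex conjugation.

Fix $\theta_0\in(\theta_-,\pi/2)$. Given $C$, $\delta_1$ and $R$, put $\xi(x)=Ce^{-x}x^\alpha$ and
$$\mathcal E=\{|x|>R,\ \theta_0\le\arg x\le3\pi/4\},\qquad \mathcal S=\{x\in\mathcal E:|\xi(x)|<\delta_1\}.$$

### 3.1. The expansion in $\mathcal S$

**Theorem 1.** *There are $C\in\mathbb C$, $\delta_1>0$ and functions $F_m$, holomorphic for $|\xi|<\delta_1$, with $F_0(0)=0$ and $F_0'(0)=e_1$, for which the following holds.*

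*(i) If $C=0$, then $y$ tends to zero in a sector containing $i\mathbb R_+$. If $C\neq0$ and $R$ is large, then $y$ is holomorphic in $\mathcal S$, and for $m\geq 0$, $M\ge1$, $|\xi|<\delta_1$ and $x\in\mathcal S$,*
$$|F_m(\xi)|\le K\,m!\,B^m, \tag{7}$$
$$\Big|y(x)-\sum_{m<M}x^{-m}F_m(\xi(x))\Big|\le K\,M!\,B^M|x|^{-M}. \tag{8}$$

*(ii) For $C\ne0$, the expansion may be differentiated. Together with analyticity at $\xi=0$ and $F_0'(0)=e_1$, it determines $C$ and the $F_m$.*

*(iii) In the notation of (4), $F_m(\xi)=\sum_k\tilde y_{ke_1;m}\,\xi^k$. The constant $C$ is the constant $C_1$ that [3, 5] assign to $y$ on rays just to the right of $i\mathbb R_+$.*

**Comments.**

1. In [5] the lower edge of the region is specified by which constants $C_j$ are nonzero. These constants can jump at Stokes lines, so we specify it through $\Sigma$. By Lemma 6, $\Sigma$ ends only where an exponential present in $y$ stops decaying. No larger range of angles is possible, because (8) itself forces $y$ to decay for $\theta_0\le\arg x<\pi/2$.

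2. Any smaller $\delta_1$ will also do.

### 3.2. Continuation and singularities

From now on $C\ne0$.

#### 3.2.1. Definitions

Let $\mathcal D$ be a connected Riemann surface spread over the $\xi$-plane, with projection $\operatorname{pr}$, and containing the disc $\Delta=\{|\xi|<\delta_1\}$. We assume:

- **(D1)** $F_0$ continues from $\Delta$ to a holomorphic function on $\mathcal D$, and $(0,F_0)$ stays in a compact subset of $\mathcal V$.
- **(D2)** $|\operatorname{pr}|$ has a positive lower bound on $\mathcal D\setminus\Delta$.
- **(D3)** The points of $\mathcal D$ can be joined to $0\in\Delta$ by curves in $\mathcal D$ of bounded length.

Call a curve $\Gamma$ in $\mathcal D$ *admissible* if it starts on the circle $|\xi|=\delta_1/2$ of $\Delta$ and $\int_\Gamma|d\xi/\xi|\le\ell$. Here $\ell$ is any fixed number so large that admissible curves reach every point of $\mathcal D$ outside that circle. Such an $\ell$ exists by (D2) and (D3). Put
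$$\mathcal D_x=\{(x,p)\in\mathcal E\times\mathcal D:\ \xi(x)=\operatorname{pr}(p)\}.$$
The part with $p\in\Delta$ is $\mathcal S$.

Suppose $R$ is large, $(x,p)\in\mathcal D_x$, and $\Gamma$ is admissible and ends at $p$. Then $\Gamma$ lifts under $\xi(\cdot)$ to a curve of length at most $2\ell$ ending at $x$. This lift starts at a point $x_0$ near $i\mathbb R_+$ where Theorem 1 applies.

**Theorem 2.** *(i) Each $F_m$ continues along all admissible curves, and (7) holds on $\mathcal D$, with new constants $K,B$.*

*(ii) For large $R$, the solution $y$ continues along the lifts of these curves, and (8) holds on $\mathcal D_x$, with new constants $K,B$. If $\mathcal D$ is simply connected, the $F_m$ are single-valued on $\mathcal D$ and $y$ is single-valued on $\mathcal D_x$. In general the estimates hold for all branches so obtained.*

*(iii) Let $0<r<|\xi_s|$. Suppose an admissible curve ends by running once around the circle $|\xi-\xi_s|=r$, and that the branch of $F_0$ on this circuit has no holomorphic extension to the disc inside. Then for all large $\nu$ the corresponding branch of $y$ has a singularity in $\{x_\nu(\xi):|\xi-\xi_s|\le r\}$.*

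*In particular, let $\xi_s$ be an isolated singularity of a branch of $F_0$, and suppose such curves exist for arbitrarily small $r$, with $\mathcal D$ allowed to depend on $r$. Then $y$ has singularities at points*
$$2\pi i\nu+\alpha\log(2\pi i\nu)+\log C-\log\xi_s+o(1),\qquad\nu\to\infty.$$

**Comments.**

1. In [5], $\mathcal D$ is relatively compact in the universal cover of the plane minus a finite set, and $F_0$ takes its values in a polydisc. That setting is covered by (D1) and (D3).

2. Condition (D2) is not listed in [5]. It is used there, since the proof bounds a matrix with a pole at $\xi=0$ along the curves of integration. It cannot be dropped, and the statement must be read branch by branch if $\mathcal D$ surrounds a singularity of $F_0$. Both points are illustrated in §5.

## 4. Proofs

### 4.1. Gevrey estimates from shrinking discs

**Lemma 3.** *Let $r,K>0$ and $B=4/r$. Let $u_0=0$. For $N\ge1$, let $u_N$ be holomorphic in $|z|<r/N$, with $|u_N-u_{N-1}|\le K2^{-N}$ there. Then the $m$-th Taylor coefficient of $u_N$ has a limit $a_m$ as $N\to\infty$, and $|a_m|\le Km!B^m$.*

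*Suppose moreover that $z\neq0$ and $u\in\mathbb C^n$ satisfy $|u-u_{N_0}(z)|\le K2^{-N_0}$, where $N_0=\lfloor r/(2|z|)\rfloor$. Then for all $M\ge1$,*
$$\Big|u-\sum_{m<M}a_mz^m\Big|\le4K\,M!\,B^M|z|^M.$$

*Proof.* Write $u_N-u_{N-1}=\sum_mv_{Nm}z^m$. By Cauchy's inequality, $|v_{Nm}|\le K2^{-N}(N/r)^m$. Also
$$\sum_{N\ge1}2^{-N}N^m\le\sum_{N\ge1}2^{-N}N(N+1)\cdots(N+m-1)=2^mm!. \tag{9}$$
So $a_m=\sum_Nv_{Nm}$ exists and satisfies the stated bound.

Put $t_N=2N|z|/r$. Then $|v_{Nm}z^m|\le K2^{-N}2^{-m}t_N^m$, and $t_N\le1$ exactly when $N\le N_0$. We have
$$u-\sum_{m<M}a_mz^m=\big(u-u_{N_0}(z)\big)+\sum_{N\le N_0}\sum_{m\ge M}v_{Nm}z^m-\sum_{N>N_0}\sum_{m<M}v_{Nm}z^m.$$
In both double sums $t_N^m\le t_N^M$, so together they are at most $2K\sum_N2^{-N}t_N^M$. The first term is at most $2K2^{-N_0-1}t_{N_0+1}^M$. Now apply (9). ∎

### 4.2. A contraction of finite range

We look for $Y(x,\xi)=\sum_{k\ge0}Y_k(x)\xi^k$ satisfying
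$$\partial_xY-(1-\alpha/x)\,\xi\,\partial_\xi Y=f(1/x,Y). \tag{10}$$
Then $Y(x,Ce^{-x}x^\alpha)$ solves (1) for every $C$. Let $Y_{jk}$ be the $j$-th component of $Y_k$, and let $G_{jk}$ be the corresponding coefficient of $G(Y)=g(1/x,Y)$. Equation (10) reads
$$Y_{jk}'+\mu_{jk}Y_{jk}=h_{jk},\qquad \mu_{jk}=\lambda_j-k,\qquad h_{jk}=\frac{\alpha_j-k\alpha}{x}\,Y_{jk}+G_{jk}. \tag{11}$$
By (3), $\mu_{jk}=0$ only for $(j,k)=(1,1)$.

Call $\omega$ a *step* if $-\pi/2<\arg\omega<0$ and
$$|\operatorname{Re}(\mu_{jk}\omega)|\ge2(k+1)\qquad\text{for all }(j,k)\ne(1,1).$$
For all but countably many values of $\arg\omega$, none of these real parts vanishes. Since $\operatorname{Re}(\mu_{jk}\omega)/(k+1)\to-\operatorname{Re}\omega\neq0$ as $k\to\infty$, a large multiple of such an $\omega$ is a step. So there are steps with argument arbitrarily close to $-\pi/2$.

Given a step and $\rho>0$, put
$$H=\{x:\operatorname{Im}(x\bar\omega)>\rho|\omega|\},\qquad\delta=\rho^{-3/2}.$$
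This half-plane contains the large points of every closed subsector of $\arg\omega<\arg x<\arg\omega+\pi$.

**Proposition 4.** *For large $\rho$, equation (10) has a holomorphic solution on $H\times\{|\xi|<\delta\}$, with $|Y|\le3\delta\le b/2$, such that:*

*(a) $Y_0=O(x^{-2})$ and $Y_1\to e_1$ as $x\to\infty$ in $H$;*

*(b) there are functions $F_m$, holomorphic for $|\xi|<\delta$ and satisfying (7), such that on $H\times\{|\xi|<\delta\}$*
$$\Big|Y(x,\xi)-\sum_{m<M}x^{-m}F_m(\xi)\Big|\le K\,M!\,B^M|x|^{-M}.$$

*Proof.* In the first three parts of the proof, $K$ is independent of $\rho$ and $N$.

*The space.* For an open set $U\subset\{|x|>\rho\}$ and a scalar series $u=\sum u_k(x)\xi^k$ with holomorphic coefficients, put
$$\|u\|_U=\sup_U|(x/\rho)^2u_0|+\sum_{k\ge1}\delta^k\sup_U|u_k|.$$
The series of finite norm form a Banach algebra, and $|u|\le\|u\|_U$ for $|\xi|\le\delta$. For vectors we add the norms of the components. Let $\mathcal B(U)$ be the ball $\|Y\|_U\le3\delta$. Expanding $g$ in powers of $y$ and using (2), we get on this ball
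$$\|G(0)\|\le K\rho^{-2},\qquad\|G(Y)-G(\hat Y)\|\le K\delta\,\|Y-\hat Y\|. \tag{12}$$

*The operator.* If $u'+\mu u=h$ on the segment $[x,x+\tau]$, then
$$u(x)=e^{\mu\tau}u(x+\tau)-\tau\int_0^1e^{\mu\tau t}h(x+t\tau)\,dt. \tag{13}$$
For $(j,k)\ne(1,1)$, choose $\omega_{jk}=\pm\omega$ so that $\operatorname{Re}(\mu_{jk}\omega_{jk})\le-2(k+1)$. Define
$$\begin{aligned}(\mathcal TY)_{jk}(x)&=e^{\mu_{jk}\omega_{jk}}Y_{jk}(x+\omega_{jk})-\omega_{jk}\int_0^1e^{\mu_{jk}\omega_{jk}t}h_{jk}(x+t\omega_{jk})\,dt,\\ (\mathcal TY)_{11}(x)&=1-x\int_1^\infty h_{11}(tx)\,dt.\end{aligned} \tag{14}$$
Take $\rho\ge3|\omega|$ and put
$$U_N=H\cup\{|x|>N\rho\},\qquad N\ge1.$$
If $x\in U_{N+1}$, then the segment $[x-\omega,x+\omega]$ and the ray $[1,\infty)x$ lie in $U_N$. If $x\in H$, they lie in $H$. Thus $\mathcal T$ takes series on $U_N$ to series on $U_{N+1}$, and series on $H$ to series on $H$.

*The contraction estimate.* Let $Y,\hat Y\in\mathcal B(U_N)$ and $D=\|Y-\hat Y\|_{U_N}$. A shift by at most $|\omega|$ changes the weight $|x|^2$ by a factor less than $2$. Also
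$$|e^{\mu_{jk}\omega_{jk}}|\le e^{-2},\qquad\int_0^1|e^{\mu_{jk}\omega_{jk}t}|\,dt\le\frac1{2(k+1)}.$$
By (12), the components with $(j,k)\ne(1,1)$ contribute to $\|\mathcal TY-\mathcal T\hat Y\|_{U_{N+1}}$ at most
$$\Big(2e^{-2}+|\omega|\sup_{j,k}\frac{|\alpha_j-k\alpha|}{(k+1)\rho}+K\delta\Big)D\le(2e^{-2}+K/\rho)D.$$

The remaining function $h_{11}$ is the first component of $\partial_yg(1/x,Y_0)Y_1$. We have $|Y_0|\le3\delta\rho^2|x|^{-2}$, $|Y_1|\le3$ and $\delta\rho^2\ge1$. So (2) gives $h_{11}=O(x^{-2})$ and
$$\delta\,|h_{11}-\hat h_{11}|\le K\delta\rho^2|x|^{-2}D.$$
The $(1,1)$ component therefore contributes at most $K\delta\rho D=K\rho^{-1/2}D$. For large $\rho$ we obtain
$$\|\mathcal TY-\mathcal T\hat Y\|_{U_{N+1}}\le\tfrac12\|Y-\hat Y\|_{U_N},\qquad\|\mathcal T0\|\le\delta+K\rho^{-2}\le\tfrac32\delta.$$
In particular, $\mathcal T$ maps $\mathcal B(U_N)$ into $\mathcal B(U_{N+1})$. The same estimates hold on $H$.

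*The fixed point.* Put $Y^{(1)}=0$ and $Y^{(N+1)}=\mathcal TY^{(N)}\in\mathcal B(U_{N+1})$. On $H$ the iterates converge to a fixed point $Y$, and
$$\|Y^{(N+1)}-Y^{(N)}\|_{U_{N+1}}\le3\delta\,2^{-N},\qquad\|Y-Y^{(N)}\|_H\le6\delta\,2^{-N}. \tag{15}$$
Since $Y_{jk}$ and $h_{jk}$ are bounded on $H$, repeated substitution in the first line of (14) gives
$$Y_{jk}(x)=-\omega_{jk}\int_0^\infty e^{\mu_{jk}\omega_{jk}t}h_{jk}(x+t\omega_{jk})\,dt,\qquad(j,k)\ne(1,1).$$
This function satisfies (11), and so does $Y_{11}=1-\int_x^\infty h_{11}$. Hence $Y$ solves (10).

The bound $Y_0=O(x^{-2})$ is built into the norm. Since $h_{j1}=O(1/x)$ and $h_{11}=O(x^{-2})$, the same formulas give $Y_1\to e_1$. This proves (a).

*The expansion.* Fix $|\xi|<\delta$. The function $u_N(z)=Y^{(N)}(1/z,\xi)$ is bounded and holomorphic for $0<|z|<1/(N\rho)$, so it is holomorphic at $z=0$ too. By (15), Lemma 3 applies with $r=1/\rho$, $K=6\delta$, $z=1/x$ and $u=Y(x,\xi)$. Its coefficients $a_m=F_m(\xi)$ are uniform limits of holomorphic functions of $\xi$. This proves (b). ∎

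Letting $x\to\infty$ in (a) and in (10), we find
$$F_0(0)=0,\qquad F_0'(0)=e_1,\qquad\xi F_0'=-f(0,F_0). \tag{16}$$

### 4.3. Comparison of decaying solutions

The next two lemmas are classical in substance (compare [3] and the appendix of [5]). We include their proofs.

**Lemma 5.** *Let $y,\hat y$ be solutions of (1), and let $w=y-\hat y$.*

*(i) If both tend to zero in an open sector, then in each closed subsector $w=O(e^{-c|x|})$ for some $c>0$.*

*(ii) Suppose $y\to0$ and $\hat y=O(x^{-2})$ on a ray $\arg x=\phi$ that is not an antistokes line. Then there are constants $c_j$ such that, on this ray,*
$$w=(I+o(1))\sum_{j:\ \operatorname{Re}(\lambda_je^{i\phi})>0}c_j\,e^{-\lambda_jx}x^{\alpha_j}e_j. \tag{17}$$

*Proof.* We have $w'=(-\Lambda+A/x+P)w$, where
$$P=\int_0^1\partial_yg(1/x,\hat y+tw)\,dt=O(|x|^{-2}+|\hat y|+|w|).$$
Choose $\tau$ with $|\operatorname{Re}(\lambda_j\tau)|\ge2$ for all $j$. In case (ii), take $\tau$ parallel to the ray. Apply (13) to $w_j$ with $\mu=\lambda_j$, using whichever of $\pm\tau$ makes the real part of the exponent negative. Since $A/x+P\to0$, for large $x$ we get
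$$|w(x)|\le\tfrac12\max_{-1\le t\le1}|w(x+t\tau)|.$$
For small $c$, this can be iterated $\lfloor c|x|\rfloor$ times while staying at modulus at least $|x|/2$, and within the ray or a slightly larger closed subsector. Hence $w$ is exponentially small, which proves (i).

In case (ii) it follows that $P$ is integrable on the ray. Levinson's theorem applies in the variable $t=|x|$, with $\beta_j=-\lambda_je^{i\phi}+\alpha_j/t$. It gives (17) with the sum taken over all $j$. Since $w\to0$, the growing exponentials have zero coefficients. ∎

**Lemma 6.** *The sector $\Sigma$ of §3 exists. If one of its edges lies in the open right half-plane, that edge is an antistokes line of some $\lambda_j$. Moreover, $c_j\neq0$ in the representation (17) of $y-Y_0$ on rays of $\Sigma$ arbitrarily close to that edge.*

*Proof.* Suppose $y\to0$ on a ray $\arg x=\phi$ of the right half-plane that is not an antistokes line. Take a step whose argument is smaller than $\phi$, and smaller than the direction of the edge if one is being considered. By Lemma 5(ii), $y-Y_0=O(e^{-\kappa|x|})$ on the ray, where $2\kappa$ is the least of $1$ and the numbers $\operatorname{Re}(\lambda_je^{i\phi})$ with $c_j\ne0$.

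Apply (5) on arcs $|x|=\text{const}$. It shows that $y$ extends holomorphically, and tends to zero, for $|\arg x-\phi|<\kappa/(2L)$, within the directions of $H$. So $\Sigma$ exists. Also, $\kappa$ must tend to zero as $\phi$ approaches an edge lying in the open right half-plane, since otherwise the decay would extend past that edge. This gives the remaining assertions. ∎

### 4.4. Proof of Theorem 1

Choose a step with $\arg\omega<\theta_0$, and choose $\theta_1$ with $\max(\theta_-,\arg\omega)<\theta_1<\theta_0$. Let $Y$ be given by Proposition 4.

*(a) The constant $C$.* By (3), each $\lambda_j$ with $j\ge2$ is negative or nonreal. Hence there is $\kappa>0$ such that, for all small $\epsilon>0$ and $\phi=\pi/2-\epsilon$, each number $\operatorname{Re}(\lambda_je^{i\phi})$ with $j\ge2$ is either negative or greater than $2\kappa$. Fix such an $\epsilon<\pi/4$, so small that
$$\epsilon<\kappa,\qquad4L\epsilon<\kappa,\qquad\theta_0<\phi,\qquad\pi/2+\epsilon<\arg\omega+\pi.$$

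On the ray $\arg x=\phi$, the terms of (17) with $j\ge2$ are $O(e^{-\kappa|x|})$, which is $o(e^{-x}x^\alpha)$. Lemma 5(ii), applied to $y$ and $Y_0$, therefore gives a constant $C$ with
$$y-Y_0=Ce^{-x}x^\alpha e_1+o(e^{-x}x^\alpha).$$
Put $\hat y(x)=Y(x,\xi(x))$ with this $C$. By Proposition 4(a), $y-\hat y=o(e^{-x}x^\alpha)$ on the ray. Apply Lemma 5(ii) again, now to $y$ and $\hat y$. This time $c_1=0$, so
$$y-\hat y=O(e^{-\kappa|x|})\qquad(\arg x=\phi).$$

*(b) Crossing the antistokes line.* Follow the arc $|x|=\text{const}$ from $\arg x=\phi$ toward $\arg x=\pi/2+\epsilon$, for as long as $|\xi(x)|<\delta$. If $C\neq0$ and $|x|$ is large, $|\xi(x)|$ increases along this arc. So every point of the arc with $|\xi(x)|<\delta$ is reached.

The arc has length at most $2\epsilon|x|$. By (5), $y$ continues along it, with $y-\hat y=O(e^{-\kappa|x|/2})$. On the sector $\theta_1\le\arg x\le\phi$, the difference $y-\hat y$ is exponentially small by Lemma 5(i). Thus $y$ is holomorphic and
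$$y(x)-Y(x,\xi(x))=O(e^{-c|x|})\qquad\text{for }\theta_1\le\arg x\le\tfrac\pi2+\epsilon,\ \ |\xi(x)|<\delta,\ \ |x|\text{ large}. \tag{18}$$

*(c) Conclusion.* If $C=0$, then (18) shows that $y$ tends to zero in a sector containing $i\mathbb R_+$.

Let $C\ne0$ and take $\delta_1=\delta/2$. For large $R$, the region in (18) contains a disc of fixed radius about each point of $\mathcal S$. Since $e^{-c|x|}\le M!\,(c|x|)^{-M}$, estimate (8) follows from (18) and Proposition 4(b), and it holds on these discs as well. Cauchy's formula then allows differentiation. The normalization of $F_0$ is (16).

For uniqueness, suppose $y\sim\sum x^{-m}\hat F_m(\hat Ce^{-x}x^\alpha)$ is another such expansion. Fix a small $\xi\ne0$ and compare the two along the sequence $x_\nu(\xi)$ of (6). We get $\hat F_m(\xi\hat C/C)=F_m(\xi)$ for all $m$. The condition $\hat F_0'(0)=e_1$ forces $\hat C=C$.

This proves (i) and (ii). Part (iii) is a comparison of notation, carried out in §6.1. ∎

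### 4.5. Proof of Theorem 2 (i) and (ii)

In the variables $z=1/x$ and $s=-\log\xi(x)$, equation (1) becomes the autonomous system
$$\frac{dz}{ds}=-\frac{z^2}{1-\alpha z},\qquad\frac{dy}{ds}=\frac{f(z,y)}{1-\alpha z}. \tag{19}$$
By (16), $(0,F_0(e^{-s}))$ is a solution.

Let $\Gamma$ be an admissible curve starting at $\xi_0$. It has length at most $\ell$ in the variable $s$, and along it $(0,F_0)$ stays in a fixed compact subset of $\mathcal V$. Gronwall's inequality and holomorphic dependence on initial data give $\eta>0$, independent of $\Gamma$, with the following properties.

- For $|z|<\eta$, the first equation in (19) has a solution along $\Gamma$ with *final* value $z$. Its initial value $\zeta(z)$ is holomorphic in $z$, and $|\zeta(z)|\le2|z|$.
- For $|v-F_0(\xi_0)|<\eta$, the second equation then has a solution along $\Gamma$ with *initial* value $v$. Its final value $\Phi(z,v)$ is holomorphic, bounded, and Lipschitz in $v$, with constants independent of $\Gamma$.

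Suppose the lift of $\Gamma$ runs from $x_0$ to $x$, with $|x|$ large. Then $1/x_0=\zeta(1/x)$, and $|y(x_0)-F_0(\xi_0)|<\eta$ by Theorem 1. So $y$ continues along the lift, and
$$y(x)=\Phi(1/x,y(x_0)). \tag{20}$$

Let $K,B$ be the constants of Theorem 1, and put $P_N(\zeta)=\sum_{m<N}F_m(\xi_0)\zeta^m$. Choose $0<q\le1/2$ with $2Kq<\eta$, and put $r=\min(\eta,q/(2B))$. For $|z|<r/N$ and $m\le N$, we have $m!\,B^m|\zeta(z)|^m\le q^m$. Hence, at $\zeta=\zeta(z)$,
$$|P_N-F_0(\xi_0)|<\eta,\qquad|P_N-P_{N-1}|\le K2^{1-N}\quad(N\geq 2).$$
If in addition $z=1/x$, then (8) at $x_0$ gives $|y(x_0)-P_N|\le K2^{-N}$.

Since $\Phi$ is bounded and Lipschitz, the functions
$$u_N(z)=\Phi\big(z,P_N(\zeta(z))\big),\qquad|z|<r/N,$$
satisfy the hypotheses of Lemma 3, with $u=y(x)$ by (20). We obtain (7) and (8), uniformly in $\Gamma$, with certain coefficients $a_m$ in place of $F_m$.

It remains to identify the $a_m$. For $N>m$ we have $u_N-u_{m+1}=O(z^{m+1})$. So $a_m$ is the $m$-th Taylor coefficient of $u_{m+1}$, and it depends holomorphically on the endpoint $\xi$ of $\Gamma$. While $\Gamma$ remains in $\Delta$, comparison with Theorem 1 along the sequence $x_\nu(\xi)$ gives $a_m=F_m(\xi)$. Therefore $a_m$ is the analytic continuation of $F_m$ along $\Gamma$.

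Points inside the circle $|\xi|=\delta_1/2$ of $\Delta$ are covered by Theorem 1. Single-valuedness is checked in §6.2. ∎

### 4.6. Proof of Theorem 2 (iii)

We replace the contour integral used in [5] by the maximum principle. By (6), $x_\nu(\xi)$ is holomorphic on the closed disc $|\xi-\xi_s|\le r$ for large $\nu$. By part (ii) with $M=1$, the functions $y(x_\nu(\xi))$ converge to $F_0$ uniformly on the circuit.

Suppose infinitely many of them extended holomorphically to the closed disc. By the maximum principle, these would converge uniformly on the disc. The limit would be holomorphic inside and equal to $F_0$ on the boundary. By Morera's theorem it would continue $F_0$ to the disc, contrary to the hypothesis.

The last assertion follows from (6) on letting $r$ tend to zero slowly as $\nu\to\infty$. ∎

## 5. An example

Consider
$$y'=-y+y^2+y^3/x,$$
for which $\alpha=0$ and $\mathcal V=\mathbb C^2$. Substituting the expansion gives
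$$F_0=\frac{\xi}{1+\xi},\qquad F_1=\frac{\xi\,(\log(1+\xi)-\xi)}{(1+\xi)^2},$$
$$\xi F_2'=(1-2F_0)F_2-F_1-F_1^2-3F_0^2F_1.$$
By Theorem 2(iii), a solution with $C\ne0$ has singularities at points $(2\nu-1)\pi i+\log C+o(1)$.

Although $F_0$ is single-valued around $\xi=-1$, the function $F_1$ is not. So on a domain surrounding $-1$, Theorem 2 has to be read branch by branch.

After one turn around $-1$, we have $F_1=2\pi i\,\xi+O(\xi^2)$ near $\xi=0$. The equation for $F_2$ then forces a term $-2\pi i\,\xi\log\xi$. Thus $F_2$ is singular at a second point above $0$, where $F_0$ is regular. This is why (D2) is needed.

## 6. Appendix

### 6.1. Proof of Theorem 1 (iii)

By Proposition 4(b) and Cauchy's formula, each $Y_k(x)$ has a differentiable asymptotic series. Its $m$-th coefficient is the $k$-th Taylor coefficient of $F_m$. These series solve (11) formally, with $Y_0=O(x^{-2})$ and $Y_{11}=1+O(1/x)$. So do the series $\tilde s_{ke_1}$, as one sees by setting $C_2=\dots=C_n=0$ in (4).

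Such a formal solution is unique. Order the unknown coefficients first by $k$ and then by $m$. The coefficient of $x^{-m}$ in $Y_{jk}$ enters (11) at order $x^{-m}$ with the factor $\mu_{jk}\ne0$. For $(j,k)=(1,1)$ and $m\geq1$, it enters at order $x^{-m-1}$ with the factor $-m$. In each case the other terms involve only earlier coefficients. This proves the formula for $F_m$.

In [3, 5], $C_1$ is defined by representing $y$ as the sum (4), with each $\tilde s_{\mathbf k}$ replaced by its Borel sum $s_{\mathbf k}$ on a ray $d'$ just to the right of $i\mathbb R_+$. In that representation $s_0$ is a solution given by a Laplace integral. It tends to zero in the half-plane bisected by $d'$, which contains $i\mathbb R_+$. On rays close to $i\mathbb R_+$ the representation gives
$$y-s_0=C_1e^{-x}x^\alpha e_1+o(e^{-x}x^\alpha).$$

By Lemma 5(i), $s_0-Y_0=O(e^{-c|x|})$ in a closed sector about $i\mathbb R_+$. By (18) and Proposition 4(a), on rays of $\Sigma$ in that sector,
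$$y-s_0=Ce^{-x}x^\alpha e_1+o(e^{-x}x^\alpha)+O(e^{-c|x|}).$$
On a ray with $0<\cos\arg x<c$ the last term is negligible, so $C=C_1$. ∎

### 6.2. Single-valuedness in Theorem 2

Let $\mathcal D$ be simply connected, and let $\Gamma,\Gamma'$ be admissible curves with the same endpoint. By (D2), the centre of $\Delta$ is the only point above $0$. The fundamental group of $\mathcal D\setminus\{0\}$ is generated by the circle $|\xi|=\delta_1/2$. Hence $\Gamma$ is homotopic in $\mathcal D\setminus\{0\}$ to $\sigma\Gamma'$, where $\sigma$ runs monotonically along that circle. Since
$$\int_\sigma\frac{d\xi}\xi=\int_\Gamma\frac{d\xi}\xi-\int_{\Gamma'}\frac{d\xi}\xi,$$
the curve $\sigma\Gamma'$ is admissible with $3\ell$ in place of $\ell$. We apply §4.5 with this larger constant.

Solutions of (19) close enough to $(0,F_0)$ exist along every curve of the homotopy. So the maps $\zeta,\Phi$ belonging to $\Gamma$ and to $\sigma\Gamma'$ agree near $(0,F_0(\xi_0))$. By the identity theorem they agree on their whole common polydisc. The two curves therefore give the same values of $F_m$ and of $y$.

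Finally, $\sigma$ lies in $\Delta$, and its lift lies in the region of Theorem 1. There the $F_m$ and $y$ are single-valued, so $\sigma\Gamma'$ and $\Gamma'$ also give the same values. Prolonging curves by short segments, with $\ell$ increased by one, shows that the functions so defined are holomorphic. ∎
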